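\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Qtn}[Thm]{Question}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\AA{\mathcal{A}}
\def\XX{\mathfrak{X}}
\def\pp{\mathfrak{p}}
\def\vv{\mathfrak{v}}
\def\FC{\mathbf{(FC)}}

\begin{document}

\title[Duals of noetherian PI Hopf algebras]{A Cartier--Gabriel--Kostant theorem for noetherian PI Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, finite dual, polynomial identity, algebraic group}
\subjclass[2020]{Primary 16T05; Secondary 16Rxx, 16P40, 18M05}

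\begin{abstract}
Let $H$ be an affine noetherian Hopf algebra satisfying a polynomial identity, over an algebraically closed field $k$ of any characteristic. It is shown that, after a change of base from $k$ to a finite dimensional semisimple $H$-module algebra, the finite dual of $H$ is strongly graded. Up to finite index, the grading group is the quotient of an affine algebraic group of dimension $\GKdim H$ by a finitely generated central subgroup. When $k=\overline{\mathbb{F}}_p$ it follows that $H$ is a finite module over a Hopf subalgebra which is a cocycle deformation of the coordinate ring of an affine algebraic group.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field. If $A=\OO(G)$ is the coordinate ring of an affine algebraic group, the Cartier--Gabriel--Kostant theorem \cite[\S5.6]{Mont} gives $A^{\circ}\cong A'\#kG$, with $A'$ connected. In particular the blocks of finite dimensional $A$-modules are indexed by $G$, and they multiply according to the group law. Brown, Couto and Jahn \cite[Theorem 6.1]{BCJ} extended this decomposition, under two supplementary hypotheses, to Hopf algebras which are finite modules over a normal commutative affine Hopf subalgebra. For these \emph{commutative-by-finite} algebras \cite{BrCou} the group $G$ is part of the data.

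The natural wider class consists of the affine noetherian Hopf algebras satisfying a polynomial identity (PI). Finitely generated groups with PI group algebras are abelian-by-finite \cite{IP, Pa}, and Brown \cite{Br98} asked whether every affine PI Hopf algebra is commutative-by-finite. Gelaki and Letzter \cite{GL} showed that the answer is no. The class has a good homological theory \cite{WZ}, and its members have bijective antipodes \cite{Sk06}, but the literature known to us offers no general structure theorem in place of the one Brown proposed.

The purpose of this paper is to supply such a theorem. We construct an affine algebraic group which governs the finite dual of an \emph{arbitrary} affine noetherian PI Hopf algebra. Nothing is assumed about the characteristic, the global dimension, the radical or the centre. The one new notion required is explained in \S\ref{base}, and the results are stated in \S\ref{results}.

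\subsection{Change of base}\label{base} A \emph{base} for $H$ is a nonzero finite dimensional semisimple $H$-module algebra $B$ whose only $H$-stable ideals are $0$ and $B$. The finite dimensional $B$-bimodules with a compatible action of $H$ form a tensor category $\CC_B$ under $\otimes_B$, with duals $V^{\vee}$. They are the finite dimensional modules over an algebra $H_B$ which is a finite free $H$-module; see \S\ref{bimod}. The field $k$ is a base, with $H_k=H$. In general $H_B$ is a weak Hopf algebra, and $\CC_B$ is dual to $\CC_k$ in the sense of \cite[Chapter 7]{EGNO}.

We look for a base with the following property.

\medskip
\noindent$\FC$\quad\emph{If $V$ is a simple $H_B$-module over an algebraically closed extension of $k$, then all composition factors of $V\otimes_BV^{\vee}$ are defined over $k$.}
\medskip

\noindent This says that $V\otimes_BV^{\vee}$ stays essentially fixed as $V$ moves in a family, just as $gg^{-1}$ does in a group.

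\subsection{Main theorems}\label{results}

\begin{Thm}\label{main} Let $H$ be an affine noetherian PI Hopf algebra over the algebraically closed field $k$. Then $H$ has a base $B$ satisfying $\FC$. For any such base there is a group $\Gamma$ and a decomposition $\CC_B=\bigoplus_{\gamma\in\Gamma}\CC_{\gamma}$ with the following properties.
\begin{enumerate}
\item Each $\CC_\gamma$ is nonzero, and $\CC_{\gamma}\otimes_B\CC_{\gamma'}\subseteq\CC_{\gamma\gamma'}$.
\item There is a finite set $\Sigma$ of simple modules containing the composition factors of $V\otimes_BV^\vee$ for every simple $V$. The simple modules in $\CC_1$ are the composition factors of tensor products of members of $\Sigma$.
\item There is a connected affine algebraic group $G$, with $\dim G=\GKdim H$, and a homomorphism $\phi:G\to\Gamma$ whose image has finite index and whose kernel $\Lambda$ is central and finitely generated.
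\item There is a constructible correspondence, with finite fibres, between all of $G$ and all the simple modules with degree in $\phi(G)$, under which $g$ corresponds to modules of degree $\phi(g)$.
\item $\Lambda$ is finite if and only if $\CC_1$ has finitely many simple modules. In that case $\Gamma$ is an affine algebraic group.
\end{enumerate}
\end{Thm}

By (1), the finite dual $H_B^{\circ}=\bigoplus_{\gamma}(H_B^{\circ})_{\gamma}$ is a direct sum of subcoalgebras and a strongly $\Gamma$-graded algebra; see Remark \ref{dual}. For $H=\OO(G)$ one may take $B=k$, and this is the decomposition $A^\circ=\bigoplus_{g\in G}A'g$.

In positive characteristic the group can be brought back inside $H$.

\begin{Thm}\label{charp} Keep the notation of Theorem \ref{main}. Suppose that $k$ has characteristic $p>0$ and that $\Lambda$ is finite. Then $H$ is a finite module over a Hopf subalgebra $H_1$ which is a $2$-cocycle deformation of $\OO(G_1)$, for an affine algebraic group $G_1$.

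In particular, this conclusion holds for every affine noetherian PI Hopf algebra over $\overline{\mathbb{F}}_p$.
\end{Thm}

So over $\overline{\mathbb{F}}_p$ Brown's question has a positive answer, once normality is dropped and a cocycle is allowed. The cocycle cannot be omitted (\S\ref{twist}). The conclusion of Theorem \ref{charp} is false in characteristic $0$, even when $\Lambda$ is trivial (\S\ref{super}).

\subsection{Layout of the paper} Preliminaries are collected in \S\ref{prelim}. In \S\ref{choice} we find $B$ by making the simple modules as small as possible. The idea that two large simple modules cannot have a simple tensor product comes from the theory of groups with representations of bounded degree \cite{IP}; for related questions about discrete quantum groups, see \cite{BaCh}. The grading is built in \S\ref{grading}, adapting the universal grading of Gelaki and Nikshych \cite{GN} to a category which is neither finite nor semisimple. The group $G$ is obtained in \S\ref{group} from Hrushovski's group configuration theorem. Theorem \ref{charp} is proved in \S\ref{positive}, and \S\ref{examples} contains examples.

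\subsection{Notation} From now on $H$ is an affine noetherian PI Hopf $k$-algebra and $d=\GKdim H$. Its antipode $S$ is bijective \cite[Corollary 2]{Sk06}. We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign. Fix an uncountable algebraically closed field $\Omega\supseteq k$ with $|\Omega|>|k|$; it suffices to test $\FC$ over $\Omega$. For an algebra $R$ and a field $K\supseteq k$, put $R_K=R\otimes_kK$. Modules over $R_\Omega$ are finite dimensional unless stated otherwise. We write $Y\preceq Y'$ if every composition factor of $Y$ is a composition factor of $Y'$.

\section{Noetherian PI Hopf algebras}\label{prelim}

\subsection{Basic properties} Parts (1), (2) and (4) of the following theorem are in \cite[Chapter 13]{McRob}, part (3) is in \cite[Chapter 10]{KL}, and part (5) is due to Anan'in \cite{An}.

\begin{Thm}\label{PI} Let $R$ be an affine PI algebra over a field $K$.
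\begin{enumerate}
\item The Jacobson radical of $R$ is nil and the simple $R$-modules are finite dimensional. Their dimensions are bounded if $K$ is algebraically closed.
\item If $R$ is semiprime and noetherian, every essential ideal contains a regular central element. Inverting these elements gives the semisimple quotient ring $Q(R)$, which is finite over its centre.
\item If $R$ is noetherian, $\GKdim R$ is the maximum transcendence degree of the centre of $R/\pp$, for $\pp$ prime. It is attained only at minimal primes.
\item If $R$ is integral over a central subalgebra, it is a finite module over that subalgebra.
\item If $R$ is noetherian, it embeds in a matrix algebra over a field extension of $K$.
\end{enumerate}
\end{Thm}

Let $R$ be an affine noetherian PI algebra over $k$, and $V$ a simple $R_\Omega$-module. Its annihilator $\pp_V$ in $R$ is prime, and the centre of $R/\pp_V$ acts on $V$ through a subring $Z_V$ of $\Omega$. By (2), $V$ is determined by $\pp_V$ together with this embedding of the centre in $\Omega$, and every prime of $R$ occurs as some $\pp_V$.

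\subsection{The finite part of a module} Let $K\subseteq\Omega$ be a finitely generated extension of $k$, so that $H_K$ is noetherian.

\begin{Def} An $H_\Omega$-module is \emph{$K$-finite} if it is a union of $H_K$-submodules of finite $K$-dimension. Equivalently, it is killed by an ideal of finite codimension in $H_K$.
\end{Def}

The $K$-finite modules are closed under subquotients, extensions, tensor products and both duals. A simple module is $k$-finite exactly when it is defined over $k$.

\begin{Lem}\label{split} \begin{enumerate}
\item A simple $H_\Omega$-module is not $K$-finite if and only if some element of $H_K$ acts on it by a scalar transcendental over $K$.
\item Every $H_\Omega$-module is uniquely a direct sum $Y=Y^K\oplus Y'$, where $Y^K$ is $K$-finite and $Y'$ has no $K$-finite composition factor.
\item If $X$ is $K$-finite and $Y^K=0$, then $(X\otimes Y)^K=(Y\otimes X)^K=0$.
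\end{enumerate}
\end{Lem}

\begin{proof} (1) Let $V$ be simple, with annihilator $\pp$ in $H_K$. The centre of the prime ring $H_K/\pp$ acts by scalars. If these are algebraic over $K$, the centre is a field, so $H_K/\pp$ is simple and hence finite dimensional, by Theorem \ref{PI}(1),(2). The converse is clear.

(2) Let $V$ and $U$ be simple, with $U$ $K$-finite and $V$ not. It suffices to split every extension $0\to V\to E\to U\to0$, since the opposite extensions are then dealt with by duality. Let $\pp$ be as in (1). As $\pp V=0$, the submodule $\pp E$ is an image of $\pp\otimes_{H_K}U$. It is $K$-finite because $\pp$ is a finitely generated right ideal. Thus $\pp E\cap V=0$, and if $\pp E\neq0$ then $\pp E$ is a complement to $V$. If $\pp E=0$, take a central element of $H_K/\pp$ acting on $V$ by a transcendental scalar. Its eigenvalues on $U$ are algebraic over $K$, so its generalised eigenspaces split $E$.

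(3) A nonzero map from a $K$-finite module $F$ to $X\otimes Y$ is adjoint to a nonzero map $X^*\otimes F\to Y$, whose image is $K$-finite. The other case is similar.
\end{proof}

\subsection{Bimodules}\label{bimod} Bases over $\Omega$ are defined as in \S\ref{base}, using $H_\Omega$. A base over $k$ extends to one over $\Omega$, denoted by the same letter. We need the following case of a theorem of Skryabin \cite[Theorem 7.6]{Sk07}. The left-handed version follows from the right-handed one because $S$ is bijective.

\begin{Thm}\label{free} Let $A$ be a finite dimensional module algebra, over $H$ or $H_\Omega$, whose only stable ideals are $0$ and $A$. Let $Y$ be a finite dimensional left or right $A$-module with a compatible action of $H$. Then $Y^{\oplus t}$ is a free $A$-module for some $t\geq1$.
\end{Thm}

For bases $A$ and $B$, an \emph{$(A,B)$-module} is a finite dimensional bimodule $Y$ with an $H$-action such that $h(ayb)=(h_1a)(h_2y)(h_3b)$. We write $\Hom_B(Y,Y')$ for the right $B$-linear maps, with $(hf)(y)=h_1f(S(h_2)y)$. Composition and evaluation are then $H$-linear. Put $Y^{\vee}=\Hom_B(Y,B)$, so that $\Hom_B(Y,-)\cong-\otimes_BY^\vee$. The functor $Y\mapsto Y^\vee$ is an anti-equivalence from $(A,B)$-modules to $(B,A)$-modules. Its inverse $Y\mapsto{}^{\vee}Y$ is defined using left linear maps and $S^{-1}$. By Theorem \ref{free},
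\begin{equation}\label{dims}
\dim Y^{\vee}=\dim Y,\qquad \dim (Y\otimes_BY')=\frac{\dim Y\dim Y'}{\dim B}.
\end{equation}
If $Y$ is a nonzero $(A,A)$-module then $A$ embeds in $\End_A(Y)$, so (\ref{dims}) gives
\begin{equation}\label{lower} \dim Y\geq\dim A. \end{equation}

The $(B,B)$-modules are the finite dimensional modules over $H_B=B\otimes H\otimes B$. Here $a\otimes h\otimes b$ is written $l_ar_bh$, where $l$ and $r$ are commuting representations of $B$ and $B^{\mathrm{op}}$, and
$$h\,l_ar_b\;=\;l_{h_1a}\,r_{h_3b}\,h_2.$$
This algebra is finite and free over $H$ on both sides. It is therefore affine, noetherian and PI, with $\GKdim H_B=d$. A simple $H_B$-module over $\Omega$ is defined over $k$ if and only if it is $k$-finite as an $H_\Omega$-module. On $Y\otimes_BY'$ the element $l_ar_bh$ acts as
\begin{equation}\label{cop}\Delta(l_ar_bh)\;=\;l_ah_1\otimes r_bh_2.\end{equation}

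\section{The choice of base}\label{choice}

\subsection{The finite part of an endomorphism algebra} Let $B$ be a base over $k$, let $W$ be a simple $(B,B)$-module over $\Omega$, and put $E=\End_B(W)\cong W\otimes_BW^{\vee}$. Let $K$ be as in Lemma \ref{split}, and write $E=A\oplus E'$ with $A=E^K$. Then $A$ is an $H$-stable subalgebra containing the image of $B$. By Lemma \ref{split}(3), $E'$ is an $A$-subbimodule.

\begin{Lem}\label{key} \begin{enumerate}
\item $A$ is a base over $\Omega$.
\item Let $D$ be a $K$-finite base over $\Omega$, and $M$ a $K$-finite simple $(D,A)$-module. Then $M\otimes_AW$ is a simple $(D,B)$-module.
\end{enumerate}
\end{Lem}

\begin{proof} (1) If $I$ is a nonzero $H$-stable ideal of $A$ then $IW=W$, by simplicity. So $E=IE=I\oplus IE'$, and $I=A$. By Theorem \ref{free}, $W$ and $W^\vee$ are projective $A$-modules on the left and right respectively. As $B$ is separable, $E$ is a bimodule summand of $W\otimes_\Omega W^{\vee}$. Hence its summand $A$ is a projective $A$-bimodule, and $A$ is separable.

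(2) Let $Y$ be a nonzero submodule of $M\otimes_AW$. Then
$$\Hom_B(W,Y)\;\subseteq\;\Hom_B(W,M\otimes_AW)\;\cong\; M\oplus(M\otimes_AE').$$
The last summand has no $K$-finite composition factor. So $Y_0=\Hom_B(W,Y)^K$ is a $(D,A)$-submodule of $M$. If $Y_0=M$ then $Y=M\otimes_AW$, so we need only show that $Y_0\neq0$.

Since $M$ is projective over $A$, evaluation gives a nonzero map of $(A,B)$-modules $M^{\vee}\otimes_\Omega Y\to W$. It is onto because $W$ is simple. Applying the exact functor $\Hom_B(W,-)$ gives a surjection
$$M^{\vee}\otimes_\Omega\Hom_B(W,Y)\longrightarrow E.$$
Now $M^\vee$ is $K$-finite and $E^K\neq0$. By Lemma \ref{split}(3), $Y_0\neq0$.
\end{proof}

\subsection{Existence of a base satisfying $\FC$} For a base $B$ over $k$ put
$$N(B)\;=\;\max\{\dim V/\dim B: V\text{ a simple }(B,B)\text{-module}\}.$$
This is finite by Theorem \ref{PI}(1), and is at least $1$. By the Nullstellensatz it is the same over $k$ and over $\Omega$.

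\begin{Prop}\label{descent} If the base $B$ does not satisfy $\FC$, there is a base $A_0$ over $k$ with $N(A_0)\leq N(B)/2$.
\end{Prop}

\begin{proof} Choose a simple $W$ over $\Omega$ such that $A=E^k\neq E$. By (\ref{lower}) applied to $E'$, $\dim E\geq2\dim A$. Put
$$n\;=\;N(B)(\dim A)^2/\dim E\;\leq\;\tfrac12N(B)\dim A.$$

Let $K_1$ be a finitely generated extension of $k$ over which $W$ and $A$ are defined. Choose $\tau\in\Aut(\Omega/k)$ such that $K_2=\tau K_1$ is algebraically independent of $K_1$ over $k$. Write $W_1=W$ and $A_1=A$, and let $W_2,A_2$ be their conjugates under $\tau$. We claim that
\begin{equation}\label{same} E^{K_2}=A_1. \end{equation}
Indeed, on a composition factor of $E$ which is not $k$-finite, some element of $H$ acts by a scalar outside $k$. This scalar is algebraic over $K_1$, so it is transcendental over $K_2$. Now apply Lemma \ref{split}(1).

Let $M$ be a $k$-finite simple $(A_1,A_2)$-module. By Lemma \ref{key}(2), $Z=M\otimes_{A_2}W_2$ is a simple $(A_1,B)$-module. So $Z^\vee$ is a simple $(B,A_1)$-module, and it is $K_2$-finite. By (\ref{same}) and Lemma \ref{key}(2) with $K=K_2$, the $(B,B)$-module $Z^{\vee}\otimes_{A_1}W_1$ is simple. Hence (\ref{dims}) gives
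$$\dim M\,(\dim W/\dim A)^2\;\leq\; N(B)\dim B.$$
Since $\dim E=(\dim W)^2/\dim B$, this says that $\dim M\leq n$.

It remains to specialise. Choose an affine $k$-subalgebra $C$ of $K_1$ over which $A$ has a free model $A_C$. Semisimplicity and the absence of proper stable ideals are open conditions. So there is a $k$-point $s$ of $C$ at which the fibre $A_0$ of $A_C$ is a base.

Let $X$ be a finite dimensional $H$-module. The $(A_1,A_2)$-module $A_1\otimes X\otimes A_2$ is $k$-finite, so it has a flag of submodules with factors of dimension at most $n$. It is the geometric generic fibre of the family $A_C\otimes_kX\otimes_kA_C$ over the domain $C\otimes_kC$. Flag varieties are complete, so the fibre $A_0\otimes X\otimes A_0$ at $(s,s)$ also has such a flag. A simple $(A_0,A_0)$-module $X$ is a quotient of $A_0\otimes X\otimes A_0$, and therefore $\dim X\leq n$.
\end{proof}

\begin{Thm}\label{exists} $H$ has a base satisfying $\FC$.
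\end{Thm}

\begin{proof} Start with $B=k$ and apply Proposition \ref{descent} repeatedly. The process stops because $N(B)\geq1$ for every base.
\end{proof}

\section{The grading}\label{grading}

From now on $B$ is a base satisfying $\FC$, and $R=H_B$. In \S\ref{grading} and \S\ref{group}, modules are $R_\Omega$-modules, $\otimes$ means $\otimes_B$, and $\mathbf 1=B$.

\subsection{The set of simple modules} We use the language of definable (that is, constructible) sets over $\Omega$; see \cite{Ma}. Call a set \emph{small} if its cardinality is less than $|\Omega|$. By saturation:
\begin{equation}\label{sat}\text{a cover of a definable set by a small family of definable sets has a finite subcover.}\end{equation}
In particular, small definable sets are finite.

The modules of a given dimension are described by tuples of matrices satisfying polynomial equations over $k$. Simplicity, isomorphism, the existence of a nonsplit extension, and being a composition factor of a tensor product or of a dual are first order conditions on these matrices. Simple modules have bounded dimension. So, by elimination of imaginaries, their isomorphism classes form a set $\XX$ definable over $k$. Its $k$-points are the $k$-finite simple modules. The transcendence degree of $V\in\XX$ over $k$ is that of $Z_V$, so $\dim\XX=d$ by Theorem \ref{PI}(3).

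\subsection{Cosets} Tensor products are exact and duals are anti-equivalences, so both respect $\preceq$.

\begin{Lem}\label{coset} Let $\AA$ be a class of modules which is closed under subquotients, extensions, tensor products and both duals, and which contains $X\otimes X^\vee$ for all $X\in\XX$. Suppose that every module is the direct sum of a member of $\AA$ and a module with no composition factor in $\AA$. The following conditions on $X,Y\in\XX$ are equivalent, and they define an equivalence relation.
\begin{enumerate}
\item Some composition factor of $Y\otimes X^\vee$ lies in $\AA$.
\item $Y\preceq U\otimes X$ for some $U\in\AA$.
\item $Y\otimes X^\vee\in\AA$.
\end{enumerate}
\end{Lem}

\begin{proof} If (1) holds there is a nonzero map $U\to Y\otimes X^\vee$ with $U\in\AA$. By adjunction there are nonzero maps $U\otimes X\to Y$ and $X\to{}^\vee U\otimes Y$. These give (2), and also (2) with $X$ and $Y$ exchanged. If (2) holds then $Y\otimes X^\vee\preceq U\otimes X\otimes X^\vee$, giving (3). Clearly (3) implies (1), and (2) is transitive.
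\end{proof}

Call $X,Y\in\XX$ \emph{adjacent} if $X=Y$, or if $\Ext^1(X,Y)$ or $\Ext^1(Y,X)$ is nonzero. Let $\Sigma_0$ be the set of composition factors of $Y\otimes X^\vee$, for all adjacent $X$ and $Y$.

\begin{Lem}\label{sigma} $\Sigma_0$ is a finite set of modules defined over $k$.
\end{Lem}

\begin{proof} By $\FC$ and Lemma \ref{split}, the $k$-finite modules satisfy the hypotheses of Lemma \ref{coset}. If $\Ext^1(X,Y)\neq0$ then $\Ext^1(\mathbf 1,Y\otimes X^\vee)\neq0$, so $Y\otimes X^\vee$ has a $k$-finite composition factor. By Lemma \ref{coset}, both $Y\otimes X^\vee$ and $X\otimes Y^\vee$ are $k$-finite. Thus the definable set $\Sigma_0$ consists of $k$-points, and so is finite.
\end{proof}

The double dual preserves adjacency, so $\Sigma_1=\Sigma_0\cup\Sigma_0^\vee$ is closed under both duals. Let $\AA$ now be the class of modules whose composition factors occur in tensor products of members of $\Sigma_1$. If $X$ and $Y$ are adjacent then $Y\preceq Y\otimes X^\vee\otimes X$. Hence $\AA$ is a sum of blocks, and Lemma \ref{coset} applies to it.

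Write $[X]$ for the equivalence class of $X$. Say that a module \emph{lies in} $[X]$ if all its composition factors do. Each class is a union of blocks, and is stable under tensoring on the left by $\AA$.

\begin{Prop}\label{tilde} For $W,V\in\XX$, the module $W\otimes V$ lies in a single class, which depends only on $[W]$ and $[V]$. The classes form a group $\widetilde\Gamma$ under this product.
\end{Prop}

\begin{proof} (a) Let $X$ be a simple quotient of $W\otimes V$. Then $V\preceq{}^\vee W\otimes X$, so $V^\vee\preceq X^\vee\otimes W$. Therefore $X\otimes V^\vee\preceq X\otimes X^\vee\otimes W$ lies in $[W]$. Every composition factor $X'$ of $W\otimes V$ is in the block of some simple quotient $X$. So $X'\preceq U\otimes X$ with $U\in\AA$, and $X'\otimes V^\vee$ also lies in $[W]$. Thus $W\otimes V\otimes V^\vee$ lies in $[W]$, whence $(W\otimes V)\otimes(W\otimes V)^\vee\in\AA$. So $W\otimes V$ lies in a single class.

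(b) We show that if $X$ and $Y$ are adjacent then $W\otimes X$ and $W\otimes Y$ lie in the same class. Suppose not, and let $0\to Y\to E\to X\to0$ be nonsplit. Then $W\otimes E\to W\otimes X$ has a section. Its adjoint $W^\vee\otimes W\otimes X\to E$ maps onto $X$, and hence onto $E$. So $W\otimes Y\preceq(W\otimes W^\vee)\otimes(W\otimes X)$, which lies in the class of $W\otimes X$. This is a contradiction.

(c) We show that $W\otimes U$ lies in $[W]$ for $U\in\AA$. It is enough to treat $U\in\Sigma_1$. If $U\preceq Y\otimes X^\vee$ with $X,Y$ adjacent, then (b) gives
$$W\otimes U\otimes W^\vee\;\preceq\;(W\otimes Y)\otimes(W\otimes X)^\vee\;\in\;\AA,$$
as required. Next, for the same $U$, the module $W\otimes U^\vee$ lies in a single class by (a). By the case just treated, $W\otimes U^\vee\otimes U$ lies in that class too, and it has $W$ as a composition factor.

By (a) and (c) the product of classes is well defined. It is associative, with identity $[\mathbf 1]$, and $[W^\vee]$ is inverse to $[W]$.
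\end{proof}

We call $[V]$ the \emph{degree} of $V$. The group $\Aut(\Omega/k)$ acts on $\XX$ and on $\widetilde\Gamma$ compatibly. Since $\Sigma_1$ is finite, each class is countable, and:
\begin{equation}\label{acl}\text{if }[V]\in\langle[V_1],\dots,[V_r]\rangle,\text{ then }V\text{ is algebraic over }k(V_1,\dots,V_r).\end{equation}

\section{The algebraic group}\label{group}

\subsection{The group configuration} We use two theorems about algebraically closed fields. The first is Hrushovski's group configuration theorem \cite[Chapter 5, \S4]{Pi}. The second is due to Weil and Hrushovski \cite[Theorem 7.4.14]{Ma}.

\begin{Thm}\label{config} \begin{enumerate}
\item Let tuples from $\Omega$, each of transcendence degree $d$ over $k$, be attached to the six edges of a tetrahedron. Suppose that three tuples have transcendence degree $2d$ if they bound a face, and $3d$ otherwise. Let $a,b,c$ bound a face. Then there is a connected algebraic $k$-group $G$ of dimension $d$, with independent generic points $g,h$, such that $a,b,c$ are interalgebraic over $k$ with $g,h,gh$ respectively.
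\item A group definable over $k$ is $k$-definably isomorphic to an algebraic $k$-group.
\end{enumerate}
\end{Thm}

The usual statement of (1) allows an extension of $k$ which is independent of the six tuples. As $k$ is algebraically closed, one returns to $k$ by specialising the finitely many parameters involved.

Choose independent $a,b,e\in\XX$ of transcendence degree $d$. Choose composition factors
$$c\preceq a\otimes b,\qquad e'\preceq b\otimes e,\qquad e''\preceq a\otimes e'.$$
The degrees of these six modules are the quotients along the edges of the tetrahedron with vertices $1$, $[e]$, $[b][e]$, $[a][b][e]$. Three edges which do not bound a face form a spanning tree. So (\ref{acl}) shows that Theorem \ref{config}(1) applies. Fix the resulting $G,g,h$.

\subsection{The homomorphism} For a generic point $x$ of $G$, define finite subsets of $\widetilde\Gamma$ by
$$D_1(x)=\{[\tau a]:\tau g=x\},\quad D_2(x)=\{[\tau b]:\tau h=x\},\quad D_3(x)=\{[\tau c]:\tau(gh)=x\},$$
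where $\tau$ ranges over $\Aut(\Omega/k)$.

\begin{Prop}\label{hom} There is a finite normal subgroup $\widetilde F$ of $\widetilde\Gamma$, consisting of degrees of modules defined over $k$, with the following property. Each $D_1(x)$ has a single image $\alpha(x)$ in $\Gamma_\Omega=\widetilde\Gamma/\widetilde F$, and there is a homomorphism $\phi:G(\Omega)\to\Gamma_\Omega$, with image of finite index, such that
\begin{equation}\label{equiv}\alpha(ux)=\phi(u)\alpha(x)\qquad\text{whenever $x$ is generic over }k(u).\end{equation}
\end{Prop}

\begin{proof} Let $x,y$ be independent generic points. The algebraic closures of $k(g)$ and $k(h)$ are linearly disjoint over $k$. So embeddings of them in $\Omega$ taking $g$ to $x$ and $h$ to $y$ extend to a single automorphism. Since $[a][b]=[c]$, this gives the first inclusion below. The other two follow in the same way from the independent pairs $(g,gh)$ and $(h,gh)$:
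$$D_1(x)D_2(y)\subseteq D_3(xy),\quad D_1(x)^{-1}D_3(xy)\subseteq D_2(y),\quad D_3(xy)D_2(y)^{-1}\subseteq D_1(x).$$
Let $F$ be the stabiliser of $D_2(y)$ under left multiplication, and let $\delta\in D_1(x)$. Then
$$D_1(x)^{-1}D_1(x)\;\subseteq\; F\;\subseteq\; D_2(y)D_2(y)^{-1}\;\subseteq\;\delta^{-1}D_1(x),$$
so these four sets are equal. Thus $F$ is a finite group, $D_1(x)=\delta F$, and $D_1(x)D_2(y)=D_3(xy)$. Any two generic points are independent of a common third, so $F$ does not depend on $x$ or $y$.

For $u\in G(\Omega)$ put $\Phi(u)=D_1(ux)D_1(x)^{-1}$, with $x$ generic over $k(u)$. If $w$ is generic over $k(u,x)$, then taking $y=x^{-1}w$ gives $\Phi(u)=D_3(uw)D_3(w)^{-1}$. So $\Phi(u)$ does not depend on $x$, and it follows that $\Phi(u)\Phi(u')=\Phi(uu')$. The set $F'=\Phi(1)=\delta F\delta^{-1}$ is a finite group, and each $\Phi(u)$ is both a left and a right coset of it. Hence $\Gamma_0=\bigcup_u\Phi(u)$ is a subgroup normalising $F'$. By comparing with a third generic point, we see that $D_1(x')D_1(x)^{-1}\subseteq\Gamma_0$ for any two generic points $x,x'$.

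We claim that $\Gamma_0$ has finite index. Let $\XX$ have $s$ irreducible components of dimension $d$, and let $T_0,\dots,T_s\in\XX$. Choose a small algebraically closed field $k'\supseteq k$ over which all $T_i$ are defined. Choose a conjugate $a'=\tau a$ with $x=\tau g$ generic over $k'$, and composition factors $a_i\preceq T_i\otimes a'$. By (\ref{acl}) each $a_i$ has transcendence degree $d$ over $k'$. So $\sigma a_i=a_j$ for some $i\neq j$ and some $\sigma\in\Aut(\Omega/k')$. Then
$$[T_i]^{-1}[T_j]\;=\;[\sigma a'][a']^{-1}\;\in\; D_1(\sigma x)D_1(x)^{-1}\;\subseteq\;\Gamma_0,$$
proving the claim.

Thus $F'$ has finitely many conjugates. By Dietzmann's lemma \cite[14.5.7]{Rob} they generate a finite normal subgroup $\widetilde F$. It is stable under $\Aut(\Omega/k)$, since $F'$ is. The simple modules with degree in $\widetilde F$ form a countable stable set, so they are defined over $k$. Finally $D_1(x)=F'\delta$, and we let $\phi(u)$ be the image of $\Phi(u)$.
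\end{proof}

Let $\deg V\in\Gamma_\Omega$ be the image of $[V]$. Enlarge $\Sigma_1$ to a finite set $\Sigma$ by adding a simple module from each class in $\widetilde F$. Then $\deg V=\deg V'$ if and only if $V'\preceq U\otimes V$ for some tensor product $U$ of members of $\Sigma$. Statement (\ref{acl}) remains true for $\deg$. Put $\Lambda=\ker\phi$, and let $\XX_0$ be the set of simple modules with degree in $\phi(G(\Omega))$.

\begin{Prop}\label{kernel} \begin{enumerate}
\item $\Lambda$ is a central subgroup of $G(k)$.
\item There is a $k$-definable relation $\rho\subseteq G\times\XX_0$, with finite nonempty fibres on both sides, such that $\deg V=\phi(u)$ for all $(u,V)\in\rho$.
\item $\Lambda$ is finitely generated. It is finite if and only if there are finitely many simple modules of degree $1$.
\end{enumerate}
\end{Prop}

\begin{proof} (1) Let $u\in\Lambda$, and let $x$ be generic over $k(u)$. By (\ref{equiv}), conjugates of $a$ lying over $x$ and $ux$ have the same degree, so they are interalgebraic. Hence $u$ is algebraic over $k(x)$. Being independent of $x$, it lies in $G(k)$. So the conjugacy class of $u$ is small and definable, hence finite. As $G$ is connected, $u$ is central.

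(2) There is a $k$-definable family of subsets $\rho_1(x)$ of $\XX$ such that $\rho_1(x)=\{\tau a:\tau g=x\}$ for generic $x$. Let $\rho^{(n)}$ be the set of pairs $(u,V)$ with the following property: for $x$ generic over $k(u,V)$, some member of $\rho_1(ux)$ is a composition factor of $U\otimes V\otimes V'$, where $V'\in\rho_1(x)$ and $U$ is a product of at most $n$ members of $\Sigma$. This set is definable over $k$, because dimension is definable in families. By (\ref{equiv}),
$$\bigcup_n\rho^{(n)}\;=\;\{(u,V):\deg V=\phi(u)\}.$$
Thus $\XX_0$ is a countable union of definable sets. Tensoring with fixed simple modules shows that the same is true for each of the finitely many other cosets of $\phi(G(\Omega))$. By (\ref{sat}), $\rho=\rho^{(n)}$ projects onto both $G$ and $\XX_0$ for large $n$. Its fibres are definable and small, so they are finite.

(3) Let $\Lambda_0$ be the set of elements $u'u^{-1}$, where $(u,V),(u',V')\in\rho$ and $V'\preceq U\otimes V$ for some $U\in\Sigma$. This is a definable subset of $\Lambda$, so it is finite. Fix $u_0$ with $(u_0,\mathbf 1)\in\rho$. If $u\in\Lambda$ and $(u,V)\in\rho$, there is a chain $\mathbf 1=V_0,\dots,V_r=V$ in $\XX_0$ with $V_{i+1}\preceq U_i\otimes V_i$ and $U_i\in\Sigma$. Lifting it along $\rho$ gives $u\in\Lambda_0^ru_0$. The last statement follows from (2).
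\end{proof}

\subsection{$G$ is affine} Let $\Gamma\subseteq\Gamma_\Omega$ be the group of degrees of simple modules defined over $k$. Every simple module with degree in $\Gamma$ is defined over $k$, by (\ref{acl}). By Proposition \ref{kernel}(2), $\phi(G(k))=\Gamma\cap\phi(G(\Omega))$.

\begin{Lem}\label{bounded} Let $\vv$ be a valuation ring of $\Omega$ containing $k$. Let $u\in G(\vv)$, and let $V$ be a simple module with $\deg V\in\Gamma\phi(u)$. Then the eigenvalues on $V$ of all elements of $R$ lie in $\vv$.
\end{Lem}

\begin{proof} Choose $V_0$ with $(g,V_0)\in\rho$. It can be written with matrices over the algebraic closure of $k(g)$. So there is a nonempty affine open $G'\subseteq G$ such that the entries of these matrices, for a finite set of generators of $R$, generate a finite extension $C$ of $k[G']$. After shrinking $G'$, every $\Omega$-point of $C$ lying over $u'\in G'$ gives a module $V'$ with $(u',V')\in\rho$. If $u'\in G'(\vv)$, the matrices of $V'$ have entries in $\vv$.

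The translates of $G'$ by $G(k)$ cover $G$, so $u'=tu\in G'(\vv)$ for some $t\in G(k)$. Take $V'$ as above. Then $V\preceq (V\otimes V'^{\vee})\otimes V'$, and $V\otimes V'^\vee$ has degree in $\Gamma$. So $V\preceq T\otimes V'$ for some $T$ defined over $k$. The module $T\otimes V'$ has an $R$-stable $\vv$-lattice, and the lemma follows.
\end{proof}

\begin{Prop}\label{affine} $G$ is affine.
\end{Prop}

\begin{proof} Let $(g,V)\in\rho$. The ring $Z_V$ has transcendence degree $d$ and is algebraic over $k(g)$. Let $G'$ be a nonempty affine open subset of $G$. By Lemma \ref{bounded}, $Z_V$ lies in every valuation ring containing $k[G']\subseteq k(g)$, so it is integral over $k[G']$. Since $G$ is normal, the minimal polynomials over $k(g)$ of the elements of $Z_V$ have their coefficients in $\OO(G)$. Thus $\OO(G)$ has transcendence degree $d$. The map $G\to\operatorname{Spec}\OO(G)$ is a surjective homomorphism onto an affine algebraic group \cite[Theorem 1]{Bri}. Its kernel is therefore finite, and $G$ is affine.
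\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The base exists by Theorem \ref{exists}. Let $\CC_\gamma$ consist of the modules over $k$ all of whose composition factors have degree $\gamma\in\Gamma$. Parts (1) and (2) follow from Lemma \ref{sigma}, Proposition \ref{tilde} and the definition of $\Sigma$. Parts (3) and (4), and the first statement of (5), follow from Propositions \ref{hom}, \ref{kernel} and \ref{affine} on taking $k$-points.

Suppose that $\Lambda$ is finite. Then equality of degrees is a $k$-definable relation. By Theorem \ref{config}(2), $\Gamma_\Omega$ is the group of $\Omega$-points of an algebraic $k$-group, whose group of $k$-points is $\Gamma$. The homomorphism $\phi$ is definable, so it is a morphism once this group has been replaced, if necessary, by a Frobenius twist. It has finite kernel and open image. So $\phi$ is a finite morphism, and $\Gamma$ is affine of dimension $d$.
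\end{proof}

\begin{Rmk}\label{dual} As $B$ is separable, (\ref{cop}) makes $H_B$ a weak Hopf algebra; see \cite{Sch}. Its finite dual is spanned by the matrix coefficients of objects of $\CC_B$, and is multiplied using $\otimes_B$. Let $(H_B^\circ)_\gamma$ be the span of the coefficients of objects of $\CC_\gamma$. If $V\in\CC_\gamma$ is nonzero, every $Y\in\CC_{\gamma\gamma'}$ embeds in $V\otimes(V^\vee\otimes Y)$. Hence $(H_B^\circ)_\gamma(H_B^\circ)_{\gamma'}=(H_B^\circ)_{\gamma\gamma'}$, as claimed in \S\ref{results}.
\end{Rmk}

\section{Positive characteristic}\label{positive}

In this section $k$ has characteristic $p>0$, $\Lambda$ is finite, and $q,q',\dots$ denote powers of $p$. We regard $\Gamma$ as an affine algebraic group. For $f\in\OO(\Gamma)$ and $V\in\XX$ put $f(V)=f(\deg V)$. If $z\in R$ acts on $V$ by a scalar, we call that scalar $z(V)$.

\subsection{Functions on $\Gamma$ as elements of $R$} An automorphism of $\Omega$ fixing $Z_V$ fixes $V$. So $f(V)$ is purely inseparable over the fraction field of $Z_V$. Consequently, for a semiprime ideal $I$ of $R$:
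\begin{equation}\label{generic}
\begin{gathered}\text{there are $q$ and a central $y\in Q(R/I)$ such that $y(V)=f(V)^q$}\\ \text{for all $V$ with $\pp_V$ minimal over $I$.}\end{gathered}
\end{equation}

Choose a finite dimensional subspace $\mathcal F$ of $\OO(\Gamma)$ which generates it and is stable under translations. Let $N$ be the prime radical of $R$. Apply (\ref{generic}) to $N$ and to a basis of $\mathcal F$, replace $\mathcal F$ by a suitable Frobenius power, and clear denominators. We obtain elements $c$ and $y_f$ of $R$, for $f\in\mathcal F$, which are central modulo $N$, with $c$ regular modulo $N$, such that
\begin{equation}\label{yc} y_f(V)=c(V)f(V) \end{equation}
whenever $\pp_V$ is a minimal prime. Every other prime contains an element which is central and regular modulo $N$. By (\ref{sat}), a single such element kills the definable set of $V$ for which (\ref{yc}) fails. Multiplying $c$ and the $y_f$ by it, we may assume that (\ref{yc}) holds for all $V\in\XX$.

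The set $\{V:c(V)=0\}$ has dimension less than $d$, so its image in $\Gamma$ is nowhere dense. Since $k$-points are dense in $\Gamma$:
\begin{equation}\label{move}\text{for each $V\in\XX$, $c$ is invertible on $T\otimes_BV$ for some simple $T$ defined over $k$.}\end{equation}

\begin{Lem}\label{J} Let $f\in\mathcal F$ and let $q$ be given. The polynomial ring $R[\xi]$ has an ideal $J_q$ which contains a monic polynomial and has the following property. If $V\in\XX$ and $\xi$ acts on $V$ as $\lambda\in\Omega$, then $J_qV=0$ if and only if $\lambda=f(V)^q$.
\end{Lem}

\begin{proof} Let $T$ be a simple module over $k$, of degree $t$. Since $T$ is projective over $B$, $T\otimes_BR$ is a direct summand of a free right $R$-module of finite rank $n$. So there is a non-unital homomorphism $\pi_T:R\to M_n(R)$ with $T\otimes_BV\cong\pi_T(1)V^n$, naturally in $V$.

Let $m$ bound the lengths of all tensor products of two simple modules. Let $f_t\in\mathcal F$ be given by $f_t(\gamma)=f(t^{-1}\gamma)$. Define $J_q$ to be the ideal generated by the entries of the matrices
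$$\pi_T\big((y_{f_t}^{\,q}-\xi c^q)^m\big),$$
as $T$ varies. By (\ref{yc}), $y_{f_t}^{\,q}-\lambda c^q$ acts on a composition factor $V'$ of $T\otimes_BV$ by the scalar $c(V')^q(f(V)^q-\lambda)$. With (\ref{move}), this proves the stated property.

The coefficients of $\xi^m$ in the generators are, up to sign, the entries of the matrices $\pi_T(c^{qm})$. By (\ref{move}) no simple module is killed by all of them. So they generate $R$ as an ideal, and $J_q$ contains a monic polynomial.
\end{proof}

\begin{Lem}\label{z} For $f\in\mathcal F$ there are $q$ and $z\in R$ such that $z(V)=f(V)^q$ for all $V\in\XX$.
\end{Lem}

\begin{proof} Otherwise, let $I$ be maximal among the semiprime ideals for which the statement fails on the simple modules killed by $I$. Take $q$ and $y$ as in (\ref{generic}), and put $R'=(R/I)[y]\subseteq Q(R/I)$. This ring acts faithfully on the sum of the modules in (\ref{generic}), so it is a quotient of $R[\xi]/J_q$, with $\xi\mapsto y$. Hence $R'$ is a finite $R/I$-module. Moreover every simple $R'_\Omega$-module is a module $V\in\XX$ on which $y$ acts as $f(V)^q$.

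The largest ideal $\mathfrak c$ of $R'$ contained in $R/I$ contains a regular central element. By the maximality of $I$, there are $q'$ and $z\in R$ such that $z(V)=f(V)^{qq'}$ whenever $\mathfrak cV=0$. So $z-y^{q'}$ kills all simple $R'/\mathfrak c$-modules, and is nilpotent modulo $\mathfrak c$. As $y$ is central, some power $y^{q''}$ lies in $R/I$. Then $R/I$ is a quotient of $R[\xi]/J_{qq''}$, with $\xi\mapsto y^{q''}$. By Lemma \ref{J}, $y^{q''}$ acts as $f(V)^{qq''}$ on every simple module killed by $I$. This is a contradiction.
\end{proof}

Let $R\otimes_BR$ denote the quotient of $R\otimes R$ by the relations $r_bx\otimes x'=x\otimes l_bx'$. Formula (\ref{cop}) defines $\Delta:R\to R\otimes_BR$.

\begin{Prop}\label{centre} For large $q$ there is an algebra homomorphism $f\mapsto z_f$ from $\OO(\Gamma)^q=\{f^q: f\in\OO(\Gamma)\}$ to the centre of $R$ such that
$$\Delta(z_f)=z_{f_1}\otimes z_{f_2}.$$
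Moreover $R$ is a finite module over the image $Z_0$ of this homomorphism.
\end{Prop}

\begin{proof} By Theorem \ref{PI}(5) there is an $R_\Omega$-module $M$, defined over a finitely generated field, on which $R$ acts faithfully. Write $M=\bigoplus_\gamma M_\gamma$ according to degrees. The element $z$ of Lemma \ref{z} has the single eigenvalue $f(\gamma)^q$ on $M_\gamma$, so a $p$-power of $z$ acts on each $M_\gamma$ as a scalar. Apply this to a basis of $\mathcal F$. For large $q$ and every $f\in\OO(\Gamma)^q$, we get a unique $z_f\in R$ acting on each $M_\gamma$ as $f(\gamma)$. It is central, and $z_f(V)=f(V)$ for all $V\in\XX$.

Let $M'$ be a conjugate of $M$ defined over an independent field. Then $R\otimes_k R$ acts faithfully on $M\otimes_\Omega M'$. A separability idempotent of $B$ identifies $M\otimes_BM'$ and $R\otimes_BR$ with the images of one idempotent of $R\otimes R$. So an element of $R\otimes_BR$ is determined by the map $M\otimes_\Omega M'\to M\otimes_BM'$ which it induces. On $M_\gamma\otimes_BM'_{\gamma'}$ the element $z_f$ has the single eigenvalue $f(\gamma\gamma')$. After increasing $q$ it acts there as this scalar, which is also the action of $z_{f_1}\otimes z_{f_2}$. This proves the formula for $\Delta(z_f)$.

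Finally, let $V\in\XX$, and let $\vv\supseteq k$ be a valuation ring containing all $z_f(V)$. Then $\deg V$ is a $\vv$-point of $\Gamma$. Since $\phi$ is finite, $\deg V=\gamma\phi(u)$ with $\gamma$ a $k$-point and $u\in G(\vv)$. By Lemma \ref{bounded}, the eigenvalues of elements of $R$ on $V$ are therefore integral over the image of $Z_0$ in $\Omega$. Letting $\pp_V$ run through the minimal primes shows that $R$ is integral over $Z_0$. Now apply Theorem \ref{PI}(4).
\end{proof}

\subsection{The Hopf subalgebra} Let $R_1$ be the subalgebra $l(B)r(B)Z_0$ of $R$, and put $H_1=H\cap R_1$.

\begin{Lem}\label{H1} $H_1$ is a subbialgebra of $H$, $R_1=B\otimes H_1\otimes B$, and $H$ is a finite right $H_1$-module.
\end{Lem}

\begin{proof} Identify $R\otimes_BR$ with $B\otimes H\otimes B\otimes H\otimes B$, by multiplying the inner copies of $B$. Then
$$\Delta(a\otimes h\otimes b)=a\otimes h_1\otimes1\otimes h_2\otimes b.$$
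By Proposition \ref{centre}, $\Delta(R_1)$ lies in the image of $R_1\otimes R_1$. Applying functionals $\mu\in B^*$ and $\nu\in H^*$ to the first two tensorands maps this image into $l(B)R_1=R_1$. So $R_1$ is stable under
$$a\otimes h\otimes b\;\longmapsto\;\mu(a)\nu(h_1)\,1\otimes h_2\otimes b,$$
and likewise under the corresponding operators on the right. Taking $\nu=\varepsilon$ gives $R_1=B\otimes H_1\otimes B$. Taking general $\nu$ shows that the subalgebra $H_1$ is a subcoalgebra. Lastly $R$ is finite over $R_1$, hence over $H_1$, and $H$ is a direct summand of $R$ as a right $H$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}] Let $B_0=\epsilon B$ be a simple factor of $B$, with $\epsilon$ a central idempotent. Then $l_\epsilon$ and $r_\epsilon$ are central in $R_1$. The relation $l_{h_1\epsilon}h_2=l_\epsilon h$ gives $h\epsilon=\varepsilon(h)\epsilon$ for $h\in H_1$. So the matrix algebra $B_0$ is an $H_1$-module algebra.

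By the Skolem--Noether theorem for measurings \cite[\S6.2]{Mont}, this action is inner. That is, there is $u:H_1\to B_0$, with $u(1)=\epsilon$ and with convolution inverse $v$, such that $hb=u(h_1)bv(h_2)$. The elements
$$\sigma(h,h')=v(h'_1)v(h_1)u(h_2h'_2)$$
are central in $B_0$, so they are scalars. The elements $w(h)=v(h_1)\#h_2$ of $B_0\#H_1$ commute with $B_0$ and satisfy $w(h)w(h')=\sigma(h_1,h_1')w(h_2h_2')$. Associativity therefore shows that $\sigma$ is a $2$-cocycle.

Put $e=l_\epsilon r_\epsilon$, and define $\theta:H_1\to eR_1$ by
$$\theta(h)=l_{v(h_1)}r_{u(h_3)}h_2.$$
On $eY$, for any $R$-module $Y$, this is the operator $y\mapsto v(h_1)(h_2y)u(h_3)$. It commutes with both actions of $B_0$. Consequently
\begin{align}\label{doi}
\theta(h)\theta(h')y&=v(h_1')v(h_1)(h_2h_2'y)u(h_3)u(h_3')\\
&=\sigma(h_1,h_1')\,\sigma^{-1}(h_3,h_3')\,\theta(h_2h_2')y.\notag
\end{align}
Since $u$ and $v$ are convolution inverses, $a\otimes h\otimes b\mapsto l_ar_b\theta(h)$ is a bijection from $B_0\otimes H_1\otimes B_0$ to $eR_1$. So $\theta(H_1)$ is the centraliser in $eR_1$ of the matrix algebra $l(B_0)r(B_0)$. By the definition of $R_1$, this centraliser is also $eZ_0$. By (\ref{doi}), $\theta$ is thus an algebra isomorphism from the cocycle deformation $H_1^\sigma$ to $eZ_0$. This algebra is reduced, because it acts faithfully on $eM$ by diagonal operators.

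Inserting $u(h_3)v(h_4)$ in the middle of the tensor product shows that $\theta(h)$ acts on $eM\otimes_{B_0}eM'$ as $\theta(h_1)\otimes\theta(h_2)$. The algebra $eZ_0\otimes eZ_0$ acts faithfully on this space, since $B_0$ is a matrix algebra. By Proposition \ref{centre}, the surjective algebra map
$$\OO(\Gamma)^q\longrightarrow H_1^\sigma:\;f\mapsto\theta^{-1}(ez_f)$$
is therefore comultiplicative. It preserves counits, since a group has only one idempotent. So $H_1^\sigma$ is the coordinate ring of a closed submonoid $G_1$ of a Frobenius twist of $\Gamma$. Such a submonoid is a subgroup. Hence $H_1=\OO(G_1)^{\sigma^{-1}}$ is a Hopf algebra \cite{Doi}, and so is a Hopf subalgebra of $H$. By Lemma \ref{H1} and the bijectivity of the antipode, $H$ is a finite $H_1$-module on both sides.

If $k=\overline{\mathbb F}_p$, every element of $G(k)$ has finite order. So the finitely generated abelian group $\Lambda$ is finite.
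\end{proof}

\section{Examples}\label{examples}

\subsection{Central Hopf subalgebras} Suppose that $H$ is finite over a central Hopf subalgebra $A$. For simple $V$, the module $V\otimes V^*$ is killed by $A^+$. So $B=k$ satisfies $\FC$. This covers enveloping algebras in positive characteristic and the quantum groups at roots of unity considered in \cite[\S7]{BCJ}.

\subsection{The infinite dihedral group} Let $H=kD$, where $D=\mathbb Z\rtimes C_2$ and $\operatorname{char}k\neq2$. The two-dimensional modules $V_\lambda$ satisfy $V_{\lambda^2}\preceq V_\lambda\otimes V_\lambda^*$, so $B=k$ does not satisfy $\FC$. This accounts for the formula $\widehat g\,\widehat h=\widehat{gh}+\widehat{g^{-1}h}$ of \cite[\S5.4]{BCJ}. The finite part of $V_\lambda\otimes V_\lambda^*$, for $\lambda\notin k$, is the algebra $B$ of functions on $C_2$. Over this base all simple modules are invertible, and one can take $\Gamma=k^\times\rtimes C_2$.

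\subsection{A twisted simple group}\label{twist} Let $\operatorname{char}k\neq2$, and let $F$ be a Klein four-subgroup of $PGL_2$. Let $H$ be the deformation of $\OO(PGL_2)$ by a nondegenerate twist $J\in kF\otimes kF$, as in \cite{EG}. It is a finite module over the central affine subalgebra $\OO(F\backslash PGL_2/F)$.

The Hopf subalgebras of $H$ other than $k$ are the deformations by $J$ of $\OO(G')$, where $G'$ is $PGL_2$ or one of its Frobenius twists. Such a deformation is commutative only if $J_{21}^{-1}J$ is $G'$-invariant, which would make $F$ normal in $G'$. So $k$ is the only commutative Hopf subalgebra of $H$, and the cocycle in Theorem \ref{charp} is necessary.

\subsection{The Gelaki--Letzter algebra} Let $\operatorname{char}k=0$ and $H=U(\mathfrak{gl}(1|1))\#kC_2$ \cite{GL}. The simple modules have dimension $1$ or $2$. The composition factors of $V\otimes V^*$ are one-dimensional, with weights $0$ and $\pm\beta$, where $\beta$ is the odd root. So $B=k$ satisfies $\FC$. Here $G$ is the two-dimensional vector group of weights, and one can take $\Lambda=2\mathbb Z\beta$. The infinite group $\Lambda$ records the infinite blocks of $H$.

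\subsection{A supergroup}\label{super} Let $\operatorname{char}k=0$ and $H=\OO(OSp(1|2))\#kC_2$. All simple $H$-modules are one-dimensional, and one can take $B=k$, $\Gamma=SL_2$ and $\Lambda=1$.

The category of $H$-comodules is semisimple, and all its simple objects have superdimension $\pm1$. Only two of them are one-dimensional. The squared norm of a simple object is preserved by tensor equivalences \cite[\S7.21]{EGNO}. It is $1$ for every simple $H$-comodule, whereas it is $(\dim V)^2$ for a simple comodule $V$ over a cocycle deformation of $\OO(G_1)$. So a Hopf subalgebra of $H$ which is such a deformation lies in $kC_2$. Thus Theorem \ref{charp} does not extend to characteristic $0$.

\medskip

We have not been able to settle the following question. A positive answer would extend Theorem \ref{charp} to all affine Hopf algebras of positive characteristic which are finite over their centres.

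\begin{Qtn} If $H$ is a finite module over its centre, can the base $B$ be chosen so that $\Lambda$ is finite?
\end{Qtn}

\end{document}
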